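\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\jj{\mathbf j}
\def\dd{\mathrm d}
\def\vp{\varphi}
\def\La{\Lambda}
\DeclareMathOperator{\td}{td}

\title[B\'ezout bounds and Wilkie's conjecture]{B\'ezout bounds and Wilkie's conjecture for the incomplete Gamma function and for explicit quasianalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove polynomial B\'ezout bounds, in any number of variables, for a class of functions which includes the incomplete Gamma function $\int_0^1t^{x-1}e^{-t}\,dt$. We deduce Wilkie's conjecture for the structures generated by their restrictions: the transcendental part of a definable set contains at most $C(\log H)^C$ rational points of height at most $H$. The incomplete Gamma function satisfies no algebraic differential equation, so the Pfaffian theory does not apply to it. The class also contains explicit nowhere analytic functions in Denjoy's quasianalytic classes. The logarithms of their norming constants grow polynomially, which solves a problem raised by Rainer.
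\end{abstract}

\maketitle

\section{Introduction}

A polynomial B\'ezout bound for a function $f$ says that equations of degree $d$ involving $f$ have at most $Cd^C$ nondegenerate solutions. For Pfaffian functions, Khovanskii \cite{Kh} proved such bounds in any number of variables. They underlie the proofs of Wilkie's conjecture \cite{PW}, the polylogarithmic bound for rational points on definable sets, for restricted elementary functions \cite{BN} and for restricted Pfaffian functions and $\R_{\exp}$ \cite{BNZ}. See \cite{Bi} for related results on foliations.

Much less is known for functions which satisfy no algebraic differential equation. Polynomial bounds for the zeros of $p(x,f(x))$ hold for certain entire functions \cite{CP} and for lacunary and random power series \cite{CY}, and there are polylogarithmic bounds for the rational points on the graphs of $\zeta$ and $\Gamma$ \cite{Ma,Be}. All these results concern a single curve. Generic smooth functions generate o-minimal structures \cite{Gr,LG}, but no polynomial bounds come with them. As recorded in \cite{Ca}, the known sharply o-minimal reducts of $\R_{\mathrm{an}}$ are all restricted Pfaffian.

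Rainer \cite{Ra} recently studied quasianalytic functions $f:[0,1]\to[0,1]$. He bounded the maximal number $\mathbf z_d(f)$ of zeros of $p(x,f(x))$, $\deg p\le d$, in terms of
\[
\mathbf e_d(f)=\sup_{p\ne0,\ \deg p\le d}\log\frac{\|p\|_{[0,1]^2}}{\|p\|_{\Gamma(f)}},
\]
where $\Gamma(f)$ is the graph. He showed that $\mathbf e_d$ almost surely grows polynomially for certain random Fourier series, and raised the problem of finding a concrete non-analytic quasianalytic function with this property.

We treat specific functions, in all dimensions. They have the form $f=F+b$, where
\[
F(x)=\sum_{k\ge0}\frac{c_k}{x+k}
\]
has factorially decaying residues and $b$ is zero or a series of Borel's type \cite{Bo}; see Section~\ref{s:functions}. The basic example is the incomplete Gamma function, or Prym's function,
\[
\gamma(x)=\int_0^1t^{x-1}e^{-t}\,dt=\sum_{k\ge0}\frac{(-1)^k}{k!\,(x+k)}.
\]
Let $I\subset(0,\infty)$ be a compact interval of length less than $1$; for $f=\gamma$ any length is allowed. We prove the following.
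\begin{enumerate}
\item A system of $n$ equations of degree $d$ in $x_i$ and $f^{(l)}(x_i)$, where $i\le n$ and $l<m$, has at most $Cd^C$ nondegenerate solutions in $I^n$ (Theorem~\ref{t:bezout}).
\item The logarithm of the norming constant of the graph of $f|_I$ in degree $d$ is at most $Cd^C$ (Theorem~\ref{t:norming}).
\item Wilkie's conjecture holds for every set definable in $(\R,+,\cdot,f|_I)$ (Theorem~\ref{t:wilkie}).
\end{enumerate}
To our knowledge, $\gamma$ is the first classical differentially transcendental function for which (1) or (3) is established. The results also apply, for $0<s\le1$, to
\begin{equation}\label{e:fs}
f_s(x)=\int_0^1t^{x/2}e^{-t}\,dt+\sum_{k\ge2}\frac{2^{-2^k}k^{-s}}{(x-t_k)^2+k^{-2s}},\qquad x\in[0,1],
\end{equation}
where $t_k$ is the fractional part of $k\sqrt2$. This function is quasianalytic and nowhere analytic, so it solves Rainer's problem (Corollary~\ref{c:fs}). We do not compute the exponents, we do not claim sharp o-minimality, and the method does not cover Euler's $\Gamma$.

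The B\'ezout bound is proved by induction on the number of variables, together with a quantitative inequality of Ax--Schanuel type. Too many solutions produce a curve along which the jets of $F$ almost satisfy one algebraic relation too many. We continue this approximate relation until a coordinate reaches a distant pole of $F$. The contribution of that pole cannot be cancelled, because residues with distant indices have very different sizes.

Sections~\ref{s:prelim} and~\ref{s:dep} contain the preparations. Section~\ref{s:bezout} carries out the induction, apart from the continuation argument, which occupies Section~\ref{s:pole}. Norming constants are treated in Section~\ref{s:norming} and rational points in Section~\ref{s:rational}.

\section{Series of simple fractions and moderate quantities}\label{s:prelim}

\subsection{The functions}\label{s:functions}

Throughout, $F(x)=\sum_{k\ge0}c_k/(x+k)$ has real coefficients and, for some $a'\ge a>0$,
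\begin{equation}\label{e:decay}
k^{-a'}\le|c_{k+1}/c_k|\le k^{-a}\qquad\text{for all large }k.
\end{equation}
Thus $k^{-2a'k}\le|c_k|\le k^{-ak/2}$ for large $k$. We write $F_K$ for the sum over $k\le K$. Besides $\gamma$, an example is $\Gamma(x)J_{x-1}(2)-1$, a normalized Bessel function regarded as a function of its order; here $c_k\sim-1/(k!\,(k+1)!)$.

\begin{definition}[Borel series]
A \emph{Borel series} is a function $b(x)=\operatorname{Re}\sum_{k\ge1}\beta_k/(x-z_k)$ on $\R$, where $(z_k)$ is bounded, $|\beta_k|=O(2^{-2^k})$ and $1/|\operatorname{Im}z_k|=O(k)$.
\end{definition}

We fix such a series and put $f=F+b$. If $1/|\operatorname{Im}z_k|=O(k^s)$, then splitting the sum at $k=4\log_2(l+e)$ gives
\[
|b^{(l)}|\le C^{l+1}l!\sum_k2^{-2^k}k^{s(l+1)}\le C_1^{l+1}\,l!\,\log^{sl}(l+e).
\]
These bounds define Denjoy's class $\cC_{M_s}$, which is quasianalytic for $s\le1$. In particular $f\in\cC_{M_1}$ on $(0,\infty)$.

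\subsection{Moderate quantities}

We prove polynomial bounds by contradiction. All data are therefore families, indexed by a set with an ultrafilter, and assertions are meant for almost all indices. One family $d$ with $d\to\infty$ is distinguished. The index set and $d$ are arbitrary. Numbers that do not depend on the index, such as $n,m,C$, are called \emph{standard}.

\begin{definition}
A number is \emph{moderate} if its modulus is at most $d^C$ for some standard $C$, and \emph{immoderate} otherwise. A \emph{scale} is a number $\La\ge1$. A number $v$ is \emph{$\La$-tempered} if $|v|\le\exp(d^C\La)$ for some standard $C$, and \emph{$\La$-negligible} if $|v|\le\exp(-d^C\La)$ for every standard $C$. We omit the prefix when $\La=1$.
\end{definition}

The letter $D$ denotes a moderate number which may increase from one occurrence to the next. A polynomial $P$ is \emph{normalized} if $\|P\|$, the largest modulus of its coefficients, equals $1$.

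\begin{lemma}\label{l:roots}
Let $P=\sum_{j\le\delta}P_jY^j\ne0$ have continuous coefficients on a connected space, with $\sup|P_j|\le B\inf|P_j|$ for all $j$, where $B\ge2$. Then every continuous root $\Phi$ satisfies $\sup|\Phi|\le(B\delta)^{C\delta^2}\inf|\Phi|$.
\end{lemma}

\begin{proof}
At a nonzero root the two largest terms have ratio at most $\delta$. So $\log|\Phi|$ is $-\infty$ or lies in one of $\delta^2$ fixed intervals of length $C\log(B\delta)$.
\end{proof}

The next lemma is a version of the Weierstrass polydiscs of \cite{BN}.

\begin{lemma}\label{l:W}
Let $A$ be a closed analytic subset of the unit polydisc in $\C^N$, of pure dimension $\tau$ and moderate volume. Let $\vartheta<1$ be standard. The polydisc of radius $\vartheta$ is covered by moderately many sets $\frac12B\times B'$ of the following kind. In suitable unitary affine coordinates, $B\subset\C^\tau$ and $B'\subset\C^{N-\tau}$ are balls of radius at least $1/D$, and $A\cap(B\times B')\to B$ is proper of moderate degree.
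\end{lemma}

\begin{proof}
Assume $\tau<N$. Fix a centre and a small standard $r$. By Lelong's inequality, the part of $A$ within $3r$ of the centre is covered by $D\epsilon^{-2\tau}$ balls of radius $\epsilon$. Take a random $(N-\tau)$-plane through the centre and in it a ball $B'$ of random radius in $[r,2r]$. The sphere $\partial B'$ comes within $\epsilon$ of a given ball of the cover with probability $O(\epsilon^{2\tau+1})$. So, for a suitable $\epsilon$ with $1/\epsilon$ moderate, some $\partial B'$ has distance more than $\epsilon$ from $A$. Let $B$ have radius $\epsilon$. The projection is then proper, of degree at most $\operatorname{vol}A/\operatorname{vol}B$.
\end{proof}

\section{Approximate algebraic dependence}\label{s:dep}

\subsection{Generic points}

We often enlarge the index set by further data, among them a complex number $s$, and extend the ultrafilter. Objects that depend only on the old index are then called \emph{constant}. We call $s$ \emph{generic} if its distance from every constant set of tempered cardinality is non-negligible.

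By \emph{content} we mean one-dimensional Hausdorff content. Suppose that all finite intersections from a collection of constant sets have content at least a fixed non-negligible number. Then the ultrafilter can be chosen so that $s$ is generic and lies in all these sets. Indeed, it suffices to avoid, for each large standard $C$, the $\exp(-d^{C+1})$-neighbourhoods of the sets with at most $\exp(d^C)$ elements.

An \emph{arc function} is a germ at a generic $s$ of a root of a constant nonzero polynomial in $(s,Y)$ of tempered degree. We use the same letter for the germ and its value. Near $s$ there are no zeros of the nonzero coefficients or of the discriminant of the squarefree part of this polynomial. Hence Lemma~\ref{l:roots} and the Borel--Carath\'eodory inequality show that every arc function $g$ satisfies
\begin{equation}\label{e:arc}
|g-g(s)|\le\tfrac12|g(s)|\quad\text{on a disc of non-negligible radius about }s.
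\end{equation}
In particular, at every scale, derivatives of tempered (negligible) arc functions are tempered (negligible).

\subsection{Branches and differentials}

In this subsection the words tempered and negligible refer to a fixed scale $\La$.

\begin{definition}
A tempered tuple $z$ of standard length is \emph{dependent} if $P(z)$ is negligible for some constant normalized polynomial $P$ of moderate degree. The maximal length of an independent subtuple is denoted by $\td_\La(z)$.
\end{definition}

If $z$ has negligible distance from a constant variety of dimension $\tau$ and moderate degree, then $\td_\La(z)\le\tau$, as one sees by projecting to $\tau+1$ coordinates.

Let $w$ be independent. A \emph{branch} at $w$ is a germ $\Phi$ of a root of a constant squarefree polynomial $P(W,Y)$ of moderate degree. Let $Q(W)$ be the product of the discriminant and the nonzero coefficients of $P$ with respect to $Y$, each of them normalized. These factors are non-negligible at $w$, so they are almost constant on a ball of non-negligible radius. By Lemma~\ref{l:roots}, $\Phi$ is holomorphic on this ball and bounded there by a tempered multiple of $|\Phi(w)|$. Thus if $\Phi(w)$ is tempered or negligible, so are the derivatives of $\Phi$ at $w$.

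If $(w,v)$ is dependent, then $v-\Phi(w)$ is negligible for some branch $\Phi$. This is because a polynomial in one variable of moderate degree and non-negligible norm can be negligible at a tempered point only at negligible distance from a root.

Now take a countable list of tempered arc functions, and select from it greedily a maximal independent sequence $w_1,w_2,\dots$. The tempered values of branches in finitely many $w_j$, modulo negligible ones, form a field $\cK$ containing the list. By the above, the derivations $\partial/\partial w_j$ are well defined on $\cK$. They give a differential $\dd:\cK\to\Omega:=\bigoplus_j\cK\,\dd w_j$.

\begin{lemma}\label{l:rank}
For every tuple $z$ from the list, $\td_\La(z)$ is the rank of $\dd z$ in $\Omega$.
\end{lemma}

\begin{proof}
Compositions of branches are branches, so $\dd$ obeys the chain rule. Let $u$ be a maximal independent subtuple of $z$. Modulo negligible errors the entries of $z$ are branches in $u$, so $\dd u$ spans $\dd z$. Write $u$ as $\Phi(w)$ with $w$ finite. Extend $u$ to a maximal independent subtuple $\tilde u$ of $(u,w)$, and write $w$ as $\Psi(\tilde u)$. The branch $\Phi\circ\Psi$ minus the projection $\tilde u\mapsto u$ is negligible, and so is its derivative. Hence the entries of $\dd u$ are linearly independent.
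\end{proof}

\section{On the number of intersection points with algebraic varieties}\label{s:bezout}

For $x=(x_1,\dots,x_n)$ let $\jj^mf(x)=(x_i,f^{(l)}(x_i))_{i\le n,\,l<m}\in\C^{n+nm}$. The coordinates on this jet space are $x_i,y_{il}$. A solution of a square system is \emph{nondegenerate} if the Jacobian determinant does not vanish there.

\begin{theorem}\label{t:bezout}
Let $I\subset(0,\infty)$ be a compact interval of length less than $1$, and let $n,m\ge1$. There is $C$ such that, for all $d\ge1$ and all polynomials $P_1,\dots,P_n$ of degree at most $d$, the system
\[
P_1(\jj^mf(x))=\dots=P_n(\jj^mf(x))=0
\]
has at most $Cd^C$ nondegenerate solutions in $I^n$.
\end{theorem}

For the induction we must allow small perturbations of $F$ and variables far from the origin.

\begin{definition}[Admissible domains and models]
An \emph{admissible domain} is a union $U=\Delta_1\cup\dots\cup\Delta_n$ of closed discs, with tempered centres and non-negligible radii at most $1$, such that $\zeta-\zeta'-k$ is non-negligible for all $\zeta,\zeta'\in U$ and all moderate integers $k\ne0$.

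A \emph{model} on $U$ is a rational function $\vp$ of tempered degree such that $\vp-F^\circ$ is negligible on $U$. Here $F^\circ$ is $F$ with a standard number of terms deleted, and its poles must have non-negligible distance from $U$.

For constant $U$ and $\vp$, an \emph{arc in $U$} is a tuple $x$ of arc functions with $x_i\in\vartheta\Delta_i$ for some standard $\vartheta<1$, where $\vartheta\Delta_i$ is the concentric disc.
\end{definition}

\begin{proposition}\label{p:main}
The following hold for every model $\vp$ on an admissible domain $U$ and every standard $m\ge1$.
\begin{itemize}
\item[$(A_n)$] Let $\La$ be a scale and $x$ an arc in $U$ such that all $x_i'$ and all $x_i-x_j$, $i\ne j$, are not $\La$-negligible. Then $\td_\La(\jj^m\vp(x))>nm$.
\item[$(B_n)$] Let $P=(P_1,\dots,P_n)$ have moderate degree and let $\vartheta<1$ be standard. Then $P(\jj^m\vp(x))=0$ has moderately many nondegenerate solutions in $\prod_i\vartheta\Delta_i$.
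\end{itemize}
\end{proposition}

Note that $(A_1)$ implies that $F$ satisfies no algebraic differential equation. Also, $(B_n)$ bounds the isolated solutions of any system of moderate degree: take $n$ generic linear combinations of the equations and add small generic constants.

The passage from models to $f$ is by interpolation.

\begin{lemma}\label{l:interp}
Let $U$ be a standard closed disc of diameter less than $1$ in the open right half-plane, with $I$ in its interior. Given a tempered number of nodes in $I$, counted with multiplicity, there are a model $\vp$ on $U$ and a rational function $r$ of moderate degree without real poles such that $\vp+r$ interpolates $f$ at these nodes.
\end{lemma}

\begin{proof}
Let $Z\ge2^d$ be a tempered bound for the number of nodes, and let $r$ be the sum of the first $C\log Z$ terms of $b$. For large $C$, the Taylor coefficients of $f-F_{Z^2}-r$ up to order $Z$ are at most $e^{-Z^2}$ on $I$. So its Newton interpolation polynomial $p$ is at most $Ze^{-Z^2}$ on $U$. Put $\vp=F_{Z^2}+p$.
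\end{proof}

If Theorem~\ref{t:bezout} were false, there would be a family of systems with immoderately many nondegenerate solutions. Keep at most $2^d$ of them, interpolate $f$ to order $m$ at their coordinates, and clear the denominators of $r$. This contradicts $(B_n)$.

It remains to prove Proposition~\ref{p:main}. \emph{We assume it for fewer than $n$ variables.} In Section~\ref{s:pole} we prove $(A_n)$ for $\La=1$. In this section, after two lemmas, we deduce from that case first $(B_n)$ and then $(A_n)$ for all scales.

\subsection{Contact forms}

Let $x$ and $\La$ satisfy the hypotheses of $(A_n)$. Form $\cK$ and $\Omega$ at the scale $\La$ from a list which contains all $x_i$ and all $y_{il}=\vp^{(l)}(x_i)$. Put
\[
\theta_{il}=\dd y_{il}-y_{i,l+1}\,\dd x_i,
\]
and let $\Theta\subset\Omega$ be their span. Lie derivatives will be used as in Ax's work \cite{Ax}.

\begin{lemma}\label{l:contact}
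\begin{enumerate}
\item No $\dd x_i$ lies in $\Theta$.
\item The inequality $\td_\La(\jj^m\vp(x))>nm$ holds for all $m$ if and only if the $\theta_{il}$ are linearly independent. In that case $\td_\La(x_i,y_{il}:l<m_i)>\sum_im_i$ for all $m_1,\dots,m_n$.
\item Suppose that the $\theta_{il}$ are dependent and the list consists of the $x_i,y_{il}$. Then every nontrivial relation among the $\theta_{il}$ involves every index $i$, and $\dim\Omega/\Theta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:arc}, differentiation in $s$ defines a $\cK$-linear map from $\Omega$ to the $\La$-tempered numbers modulo the $\La$-negligible ones. It kills $\Theta$ and sends $\dd x_i$ to $x_i'\ne0$. This proves (1). If the $\theta_{il}$ are independent, the inequalities in (2) follow from (1) and Lemma~\ref{l:rank}.

A linear form $\delta:\Omega/\Theta\to\cK$ defines a derivation of $\cK$. Its Lie derivative on $\Omega$ satisfies $L_\delta\theta_{il}=(\delta x_i)\theta_{i,l+1}$. Suppose that a relation involves $i$ and that $\delta x_i\ne0$. Applying $L_\delta$ repeatedly gives relations whose order in the index $i$ grows by one at each step, so they are independent. By (1) such a $\delta$ exists. Hence, if there is a relation, $\td_\La(\jj^m\vp(x))\le nm-m+O(1)$ as $m\to\infty$. This proves (2).

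The first assertion of (3) follows from $(A_{n-1})$ and (2). The $\dd x_i$ span $\Omega/\Theta$. If its dimension exceeded $1$, we could take $\delta\ne0$ with $\delta x_1=0$. We would get infinitely many independent relations of bounded order in the index $1$. Some nontrivial combination of them would not involve this index, a contradiction.
\end{proof}

\subsection{Elimination of slow variables}

For $J\subset[n]=\{1,\dots,n\}$, let $z_J$ consist of the $x_i$, $i\in J$, and of all divided differences of $\vp$ with nodes among these $x_i$, each used at most $m$ times. By Cauchy's formula on $\partial U$, divided differences are tempered holomorphic functions of the nodes.

\begin{lemma}\label{l:slow}
Let $x$ be an arc in $U$ with all $x_i'\ne0$, and suppose that $J=\{i:x_i'\text{ is non-negligible}\}$ is not empty. For $i\notin J$ put $\La_i=\log(1/|x_i'|)$, and assume that $x_i$ is within $e^{-\La_i/D}$ of a constant set of moderate cardinality. Let $N$ be a scale such that all $\La_i/N$ are immoderate, let $h$ be an $N$-tempered arc function, and let $\La$ be the largest of $N$ and the $\La_i$. Then
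\[
\td_N(z_J,h)-m|J|\le\td_\La(z_{[n]},h)-mn.
\]
\end{lemma}

\begin{proof}
Assume $J\ne[n]$, and let $J_0$ be the set of $i\notin J$ with $\La/\La_i$ moderate. Put $Z=(z_{[n]},h)$ and $\tau=\td_\La(Z)$. We show that $Z$ is within $e^{-\La}$ of a constant variety of moderate degree and dimension $\tau-m|J_0|$. This distance is negligible at the next scale, the largest of $N$ and the remaining $\La_i$. So we can then discard $J_0$ and repeat.

Up to a $\La$-negligible error, $Z$ lies on the graph $\Sigma$ of a tuple of branches in $\tau$ of its entries. Divide $J_0$ into clusters, putting $i,j$ together if $x_i-x_j$ is $\La$-negligible. In each cluster choose a representative $i$, and list the nodes as $t_0,t_1,\dots$, each variable of the cluster occurring $m$ times. Let $Y_l$ be the ambient coordinate that corresponds to the entry $\vp[t_0,\dots,t_l]$ of $Z$. We obtain $m|J_0|$ functions
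\begin{equation}\label{e:dd}
Y_l-\vp[t_0,\dots,t_l]
\end{equation}
which vanish at $Z$. Modulo $\La$-negligible errors, their differentials on $\Sigma$ are the forms $\theta_{il}/l!$ of the representatives. Since $|J_0|<n$, these are independent, by induction and Lemma~\ref{l:contact}. So some maximal Jacobian minor is not $\La$-negligible.

The nodes of a cluster are within $e^{-\La/D}$ of a point $c$ of a constant set of moderate cardinality. Replace $\vp$ in \eqref{e:dd} by its Taylor polynomial at $c$. For any standard $C$, a moderate degree suffices to change values and first derivatives at $Z$ by less than $\exp(-d^C\La)$. The bounds on a neighbourhood of $Z$ do not depend on this degree. By the implicit function theorem, the resulting polynomials vanish transversally at a point of $\Sigma$ within $e^{-\La}$ of $Z$. B\'ezout's theorem and a union over the choices of $c$ give the required variety.
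\end{proof}

\subsection{Proof of $(B_n)$}

Suppose that there are $Z\le2^d$ nondegenerate solutions, with $Z$ immoderate. Add small generic affine functions of $x$ to the equations. Then each of these solutions has distinct coordinates, and at each of them no $\dd x_i$ vanishes on the curve defined by the first $n-1$ equations.

Let $A$ be the union of the components of that curve through our solutions, in a slightly larger polydisc. Put $h=P_n(\jj^m\vp)$ on $A$. By $(B_{n-1})$, each coordinate takes almost every value moderately often on $A$. So $A$ has moderate area after rescaling the polydisc. By Lemma~\ref{l:W} we may replace $A$ by a branched cover of moderate degree $\delta$ of the disc $|s|<1$, where $s$ is an affine function of $x$ with tempered coefficients, such that $h$ has an immoderate number $Z_1$ of isolated zeros over $|s|\le\frac12$. The function $h$ vanishes identically on no component.

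\emph{Many large level sets.} Put $N_0=Z_1/(20\delta)$. We claim that there is an interval of length $N_0$ such that, for each $\sigma$ in it, the set $\{\log|h|=\sigma\}$ projects onto a subset of content at least $c/\delta$ of the annulus $0.5<|s|<0.9$. Here $c>0$ is small and standard.

Suppose not. Let $u_1\le\dots\le u_\delta$ be the values of $\log|h|$ over $s$. They are continuous with values in $[-\infty,\infty)$. Let $\mu_j$ be a median of $u_j$ on the annulus. Choose levels $\sigma_j^-\in[\mu_j-N_0,\mu_j]$ and $\sigma_j^+\in[\mu_j,\mu_j+N_0]$ whose projections have content less than $c/\delta$. The concentric circles and radial segments which miss these $2\delta$ projections form a connected set that fills more than half of the annulus. On it, therefore, $\sigma_j^-<u_j<\sigma_j^+$, and $\sum_ju_j$ varies by at most $Z_1/10$. This set contains circles of radius less than $0.6$ and greater than $0.8$. But by Jensen's formula for the product of $h$ over the sheets, the means of $\sum_ju_j$ on two such circles differ by at least $Z_1/4$. The claim follows.

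\emph{Choice of a generic point.} At an unramified point of $A$, let $\gamma_i$ be the power of $2$ nearest to $\min(Z,\max(1,\log(1/|x_i'|)))$. There are moderately many possible tuples $(\gamma_i)$. Hence one of them occurs, on a part of the level set with projection of content at least $1/D$, for a set $\Sigma$ of levels of outer measure at least $N_0/D$.

Choose an immoderate $N\le N_0$ with $N^2\le\gamma_i$ for all immoderate $\gamma_i$. After multiplying $h$ by a constant, $\Sigma\cap[0,N]$ has outer measure at least $N/D$. So it is not contained in any set of moderate measure. Consequently there is a point of $A$ over a generic $s$, with the chosen tuple $(\gamma_i)$, at which
\begin{equation}\label{e:wild}
0\le\log|h|\le N,\quad\text{and $\log|h|$ lies in no constant set of moderate measure.}
\end{equation}

\emph{The contradiction.} Since $\vp$ has tempered degree, $x$ is an arc. We check the hypotheses of Lemma~\ref{l:slow}. The set $J$ is not empty, because $s$ is a tempered affine function of $x$. The ratios $\La_i/N$ are immoderate by the choice of $N$. For $i\notin J$, let $W(s,\zeta)$ be the product of $\zeta-x_i$ over the sheets, and let $\zeta$ be the value of $x_i$ at our point. By \eqref{e:arc} applied to $x_i'$, we have $|W(\cdot,\zeta)|\le e^{D-\La_i}$ on a disc of non-negligible radius. The three circles theorem gives $|W(0,\zeta)|\le e^{-\La_i/D}$. So $\zeta$ is within $e^{-\La_i/D}$ of a root of $W(0,\cdot)$, as required.

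Along $A$ the jets lie on components of $\{P_1=\dots=P_{n-1}=0\}$ of dimension $nm+1$, and $(z_{[n]},h)$ is a rational function of the jets. Thus Lemma~\ref{l:slow} gives $\td_N(z_J,h)\le m|J|+1$.

On the other hand, divide $J$ into clusters of variables with negligible differences. Within a cluster the divided differences are, up to negligible errors, Taylor coefficients of $\vp$ at a representative. By the case $\La=1$ of $(A_1),\dots,(A_n)$ and Lemma~\ref{l:contact}(2), $z_J$ has a subtuple $w$ of length $m|J|+1$ which is independent at scale $1$.

So some constant normalized polynomial $\sum_jQ_j(w)h^j$ of moderate degree is $N$-negligible. We have $|Q_j(w)|=\|Q_j\|e^{O(D)}$ and $|h|\ge1$, so the largest term is non-negligible. Two terms must therefore have moderate ratio. This puts $\log|h|$ within moderate distance of one of the numbers $(j-k)^{-1}\log(\|Q_k\|/\|Q_j\|)$, contrary to \eqref{e:wild}.\qed

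\subsection{Proof of $(A_n)$ for all scales}

Suppose that $\td_\La(\jj^m\vp(x))\le nm$. Then $n$ entries of the jet are approximately branches in an independent subtuple. Let $P_1,\dots,P_n$ be the polynomials of these branches. By \eqref{e:arc}, on a disc of non-negligible radius the jet is within some $\La$-negligible $\epsilon>0$ of points where $P=0$ and $\dd P$ has rank $n$.

Choose an immoderate $M\le2^d$ with $M^3\La\le\log(1/\epsilon)$. By \eqref{e:arc} and the hypotheses on $x$, the disc contains $M$ points at which the $nM$ values of the $x_i$ are separated by $e^{-D\La}/M$.

Replace $P$ by a sufficiently close generic polynomial map of the same degree. The Jacobian determinant of the system is a polynomial on the space of $(m+1)$-jets. At any given jet, the vanishing of this determinant and of $P$ imposes $n+1$ conditions on the coefficients of $P$. So for generic $P$ the determinant is nonzero on a dense subset of $\{P=0\}$. Move each of our $M$ jets $\jj^{m+1}\vp(x)$ by at most $2\epsilon$ into this subset.

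By Hermite interpolation, the new jets are jets of $\vp+p$, where $p$ is a polynomial of degree $O(M)$ with $|p|\le\epsilon e^{MD\La}$ on $U$. This bound is negligible. So $\vp+p$ is a model, over the enlarged index set, with $M$ nondegenerate solutions. This contradicts $(B_n)$.\qed

\section{Continuation to a pole}\label{s:pole}

We now prove $(A_n)$ for $\La=1$. Call an index $i$ \emph{inner} if $x_i$ is moderate, and \emph{outer} otherwise. Suppose that there are counterexamples, over any index set, and take one with the fewest inner indices.

\subsection{The equations}

By Lemma~\ref{l:contact}, there is a relation among the $\theta_{il}$ and $\dim\Omega/\Theta=1$. Take $m$ so large that this relation, and the relations expressing the $\dd x_i$ by $\dd x_1$ modulo $\Theta$, involve only orders $l<m$.

Let $w$ be a maximal independent subtuple of $\jj^m\vp(x)$. Each other entry $v$ gives a function $G=v-\Phi(w)$ on jet space which is negligible along the arc. By Lemma~\ref{l:rank}, the differentials of these functions form a basis of the linear relations among the $\dd x_i$ and $\theta_{il}$, $l<m$. The coefficient of $\dd x_i$ is the total derivative $D_iG=\partial_{x_i}G+\sum_ly_{i,l+1}\partial_{y_{il}}G$. The matrix of these coefficients has rank $n-1$ over $\cK$, and its kernel vector has no zero entry.

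Choose $G_1,\dots,G_{n-1}$ realizing this rank. There is at least one further function $G_n$, since the $\theta_{il}$ are dependent. Put
\[
J_i=\det(D_jG_\nu)_{\nu<n,\,j\ne i},\qquad
A_{il}=\det(D_2G_\nu,\dots,D_nG_\nu,\partial_{y_{il}}G_\nu)_{\nu\le n}.
\]
All $J_i$ are non-negligible, and $\sum A_{il}\theta_{il}=0$ is a nontrivial relation. By Lemma~\ref{l:contact}(3), for each $i$ there is a largest $l=l_i$ with $A_{il}$ non-negligible. Let $H$ be the vector formed by $G_n$ and the $A_{il}$ with $l>l_i$. It is negligible along the arc. Let $Q$ be the product of the polynomials $Q$ attached to the branches in $G_1,\dots,G_n$.

From now on we regard the enlarged index set as the basic one, and we write $F$ for $F^\circ$. Choose an immoderate integer $K\le2^d$ so small that the following hold.
\begin{itemize}
\item The functions $G_\nu$ and $H$ along the arc, and $\vp-F$ on $U$, are at most $e^{-K^2}$.
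\item Every immoderate number among the $|x_i|$, the $|x_i-x_j|$ and the deleted indices exceeds $K^2$.
\end{itemize}
Evaluate all functions on jet space at $\jj^{m+1}F_K(x)$. They become algebraic functions of $x$ of degree $K^{O(1)}$. By \eqref{e:arc} and the implicit function theorem, the curve $G_1=\dots=G_{n-1}=0$ contains a disc $\Delta$, with centre $p$ and non-negligible radius in the coordinate $x_1$, on which
\begin{equation}\label{e:start}
\|H\|\le e^{-K}
\end{equation}
and $Q$, $J_i$, $A_{il_i}$, $x_i-x_j$ are non-negligible.

Define $R$ by $(\log R)^2=\log K\log d$. Then $R$ is immoderate and $R=K^{o(1)}$. Put
\[
E=e^{R^{10}},\qquad\rho=e^{-R^{47}},\qquad L=\lceil K/R^{C_0+60}\rceil,\qquad\eta=\frac a{3(m+3)},
\]
where $C_0$ depends only on $n,m$ and is fixed in (a) below.

\subsection{A Riemann surface}

Let $\tilde x_i=x_i$ for outer $i$ and $\tilde x_i=1$ for inner $i$. Define
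\begin{align*}
\psi_0&=\frac1{D_0}\Big(-\sum_i\log|\tilde x_i|+\sum_{i<j}\sum_{|k|\le R^{20}}\frac1{1+k^2}\log\frac{|x_i-x_j-k|}{R^{21}|\tilde x_i\tilde x_j|}\Big),\\
\psi_1&=\frac1{R^3}\sum_{i\text{ inner}}\ \sum_{\substack{k\le2R^2\\-k\text{ a pole of }F}}\log\frac{|x_i+k|}{3R^2},\\
\psi_2&=\frac{\log|Q|}{R^5}-1,\qquad\psi_3=\frac{\log|\prod_iJ_iA_{il_i}|}{R^8}-1.
\end{align*}
By admissibility and the choice of $K$, we can take $D_0$ moderate so that all $\psi_\nu\ge-2$ on $\Delta$. Continue the $G_\nu$ analytically over $\{Q\ne0\}$. Let $X$ be the component containing $\Delta$ of the part of the curve $G_1=\dots=G_{n-1}=0$ on which all $\psi_\nu>-\log R$ and
\begin{align*}
&|x_i|<R^2&&\text{for inner }i,\\
&|x_i|>L/R,\quad|x_i+k|>K^{-\eta k}\ \text{ whenever }L/(2R)\le k\le K,&&\text{for outer }i.
\end{align*}
We call the removed discs about the poles \emph{holes}. For these $k$ we have $|c_k|\le K^{-(m+3)\eta k}$. So, outside its hole, $c_k/(x+k)$ and its derivatives up to order $m$ have size and Lipschitz constant $O(K^{-\eta k})$.

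On $X$ the bounds for $\psi_0,\psi_1$ show that $x$ is tempered and the jets are at most $e^{CR^4}$. Hence $\psi_2\le0$, and each factor of $Q$ lies between $e^{-R^6}$ and $e^{R^6}$ in modulus. By Lemma~\ref{l:roots}, the $G_\nu$ are holomorphic and bounded by $e^{R^7}$ within distance $e^{-R^7}$ of each jet. Hence $\psi_3\le0$ and $|J_i|,|A_{il_i}|\ge1/E$. In particular $X$ is a relatively compact domain in a Riemann surface, and the $\psi_\nu$ are subharmonic and nonpositive on it. The bound for $\psi_0$ also gives
\begin{equation}\label{e:nonres}
|x_i-x_j-k|\ge e^{-D(1+k^2)}\ge e^{-R^{41}}\qquad(i\ne j,\ |k|\le R^{20}).
\end{equation}

The jets of $F_K-F_{R^{11}}$ have size and Lipschitz constant at most $e^{-R^{11}}$ at the permitted values of the $x_i$. This is far smaller than any standard power of $1/E$. The implicit function theorem for the system with $F_{R^{11}}$ in place of $F_K$ therefore gives two facts.
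\begin{itemize}
\item[(a)] Each $x_i$ takes each value at most $R^{C_0}$ times on $X$. Indeed, distinct points of a fibre are close to distinct nondegenerate solutions of an algebraic system of degree $R^{O(1)}$.
\item[(b)] For a suitable $C$, two points $x,\hat x$ of $X$ at distance at most $E^{-C}$, with the same local branches, satisfy $|x-\hat x|\le E^C|x_i-\hat x_i|$ for each $i$.
\end{itemize}

\subsection{Propagation of smallness}

The \emph{target circles} are $|x_i|=R$ for inner $i$, and $|x_i+k|=\rho$, $L\le k<2L$, for outer $i$. Give each coordinate the uniform probability measure on its target circles, and let $\mu$ be the sum of the pullbacks to $X$. By (a), its mass is at most $nR^{C_0}$. We show that $H$ is very small somewhere on a target circle.

Put $\epsilon_k=4/(\eta k\log K)$ and
\begin{gather*}
T(\zeta)=\log|\zeta|-\frac1L\sum_{L\le k<2L}\log\max(|\zeta+k|,\rho),\\
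S(\zeta)=\sum_{L/(2R)\le k\le K}\epsilon_k\log\frac{L|\zeta+k|}{2RK|\zeta|},\\
V=\sum_\nu\psi_\nu-\sum_{i\text{ inner}}\log^+\frac{|x_i|}R+\sum_{i\text{ outer}}\big(T(x_i)+S(x_i)\big).
\end{gather*}
The Laplacian of $V$ is at least $-2\pi\mu$. We have $S(x_i)\le0$ and $T(\zeta)\le C+\min(0,\log(|\zeta|/L))$. Hence $V\le C$ on $X$, and $V\le C-\log R$ on $\partial X$ except at the holes. Moreover
\[
V(p)\ge-C-C(\log R)^2/\log K\ge-C\log d.
\]

We modify $e^V$ so that it becomes negative at the holes. Let
\[
\kappa=\sum_{i\text{ outer}}\ \sum_{L/(2R)\le k\le K}\epsilon_k\log^+\frac1{|x_i+k|}.
\]
Then $V+\kappa\le C$, and $\kappa\ge4$ on the boundary of a hole. Where $\kappa>1$, some coordinate is within $e^{-L/R}$ of a pole. By (b), each component of $\{\kappa>1\}$ therefore has diameter at most $e^{-\sqrt K}$. On such a component $V+\kappa=v+o(1)$ for a constant $v$, by the bounds of the previous subsection.

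On this component, wherever $V<v-2$, replace $e^V$ by the tangent line $e^{v-2}(3+V-v)$. Nothing changes where $\kappa<3/2$. Locally the result is a convex increasing function of $V$ with derivative at most $C$. It does not exceed $e^V$, and it is negative at the holes. After subtracting $C/R$ we obtain a function $\sigma$ with Laplacian at least $-C\mu$, with $\sigma\le0$ on $\partial X$, and with $\sigma(p)\ge1/D$.

Let $g$ be the Green function of $X$ with pole $p$. The maximum principle gives $\int g\,d\mu\ge\sigma(p)/C\ge1/D$. Each $x_i$ maps $X$ into a disc of tempered radius. So Lindel\"of's principle gives $g\le D$ on $\partial\Delta$ and on the support of $\mu$. It follows that $g\ge R^{-C_0-1}$ on a set of $\mu$-measure at least $1/D$. Since $\log\|H\|$ is subharmonic and at most $R^{10}$, \eqref{e:start} yields
\[
\log\|H\|\le R^{10}-Kg/D\quad\text{on }X\setminus\Delta.
\]

By (a), the set where $g\ge R^{-C_0-1}$ projects onto a proportion at least $1/K$ of some target circle, say for the coordinate $x_i$. Choose a point $q$ of this set whose projection stays away from the $K^{O(1)}$ singular values of the algebraic functions listed next. As in \eqref{e:arc}, the curve then contains a disc $\Delta'$ about $q$ on which each of
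\[
x_j,\quad dx_j/dx_i,\quad x_j+k\ \ (k\le K),\quad\text{and the components of }H
\]
changes by at most half its modulus at $q$. Its radius in the coordinate $x_i$ is $K^{-C}$ times that of the target circle. In particular
\begin{equation}\label{e:target}
\log\|H\|\le-K/R^{C_0+3}\quad\text{on }\Delta'.
\end{equation}

\subsection{The inner case}

Suppose that $i$ is inner. Then $\Delta'$ has non-negligible radius. By \eqref{e:nonres}, suitable discs of non-negligible radius less than $1/4$ about the $x_j(q)$ form an admissible domain. Shrink $\Delta'$ by a non-negligible factor and take a generic $s=x_i$ in it. We get an arc in this domain, with all $x_j-x_{j'}$, $j\ne j'$, non-negligible. Let $\tilde\vp$ be $F_{L/(2R)}$ without the terms whose pole is at distance less than $1/2$ from some $x_j(q)$. This is a model.

By \eqref{e:target}, $\jj^mF_K(x)$ is within $e^{-\sqrt K}$ of the Zariski closure of $\{G_1=\dots=G_n=0\}$, which has dimension $nm$ and moderate degree. Dropping the terms with $k>L/(2R)$ changes the jet by at most $e^{-\sqrt K}$. Dropping the other terms is a birational transformation of standard degree, whose derivative is at most $E$ within distance $1/E$ of the jet. So $\jj^m\tilde\vp(x)$ has $R^{11}$-negligible distance from a variety of dimension at most $nm$ and moderate degree.

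We have $|x_j'|\ge E^{-C}$ and $|x_j-x_j(q)|\le3|x_j'|$. So Lemma~\ref{l:slow} applies with $N=1$, $h=0$ and $\La\le R^{11}$. As the differences of the variables are non-negligible, divided differences and jets have the same $\td$. We obtain $\td_1(\jj^m\tilde\vp((x_j)_{j\in J}))\le m|J|$, where $i\in J$.

If $|J|<n$, this contradicts the induction hypothesis. If $|J|=n$, it is a counterexample in which $i$ has become outer and the outer indices have remained outer. This contradicts minimality.

\subsection{The outer case}

Now let $i$ be outer. Choose $\rho_1\in[e^{-R^{46}},e^{-R^{45}}]$ such that the distance from each $x_j(q)$ to the poles of $F_K$ is at most $\rho_1e^{-R^{11}}$ or at least $\rho_1e^{R^{11}}$. Let $J$ be the set of indices of the first kind, and $-k_j$ the corresponding poles. It contains $i$ and consists of outer indices.

By \eqref{e:nonres}, the $k_j$ differ pairwise by more than $R^{20}$. Let $k=k_\iota$ be the smallest, and put $\alpha=|c_k|$. Then $L/R-1\le k<2L$, so \eqref{e:decay} gives
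\begin{equation}\label{e:alpha}
L/R\le\log(1/\alpha)\le K/R^{C_0+59},\qquad|c_{k_j}|\le\alpha e^{-R^{20}}\quad(j\in J\setminus\{\iota\}).
\end{equation}

Let $\Xi(x)$ be the vector of the derivatives $\Xi_{jl}$ of order $l<m$ of the terms $c_{k_j}/(x_j+k_j)$, $j\in J$. In the jet of $F_K$, replace $\Xi(x)$ by a free vector $\xi$. Put $s=x_1-x_1(q)$. Since $|\Xi(x(q))|\le e^{-\sqrt K}$, the implicit function theorem solves $G_1=\dots=G_{n-1}=0$ near $q$ in the form
\[
x=\chi(s,\xi),\qquad|s|,|\xi|<\rho_1.
\]
Let $\mathcal G(s,\xi)$ be the resulting value of $G_n$. By implicit differentiation, the derivatives of standard order of $\chi$ and $\mathcal G$ are at most $E^C$. Also $|\partial_s\chi_j|\ge E^{-C}$. So for $j\in J$ the function $\chi_j(s,0)+k_j$ has exactly one zero $s_j$, and $|s_j|<\rho_1/10$.

Remove the discs of radius $\alpha^{1/(4m+4)}$ about the $s_j$. On the rest of the disc, $\xi\mapsto\Xi(\chi(s,\xi))$ is a contraction of $\{|\xi|\le\alpha^{1/2}\}$. Its fixed point $\xi(s)$ is holomorphic and parametrizes the curve for $F_K$. There $\log\|H\|\le R^{11}$.

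The disc $\Delta'$ contains a disc of radius $e^{-R^{48}}$ in $s$ whose distance from the $s_j$ is at least this radius. On it $|\Xi|\le\alpha^{1/2}$, so it belongs to the part just parametrized. Comparison with the Green functions of $|s|<\rho_1$ shows that its harmonic measure in the perforated disc, seen from the circle $|s|=\rho_1/2$, is at least
\[
\frac1{CR^{48}}-\frac C{\log(1/\alpha)}\ge R^{-49}.
\]
By \eqref{e:target} and \eqref{e:alpha}, we get $\|H\|\le\alpha^2$ on that circle.

On the circle we also have $|\xi(s)|\le\alpha^{0.9}$, and the same bound holds for the derivatives of order $m$ of the polar terms. Put $b_{jl}(s)=\partial_{\xi_{jl}}\mathcal G(s,0)$. By Cramer's rule $b_{jl}=\pm A_{jl}/J_1$, evaluated at the jet without the polar terms. Hence $|b_{jl}|\le\alpha^{0.8}$ on the circle for $l>l_j$, while $|b_{\iota l_\iota}|\ge E^{-C}$ on the whole disc. Taylor's formula now gives
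\[
\mathcal G(s,0)+\sum_{j\in J}\sum_{l\le l_j}b_{jl}(s)\,\Xi_{jl}(\chi(s,0))=O(\alpha^{3/2})\qquad(|s|=\rho_1/2).
\]
Integrate over the circle against $t^{l_\iota}\,dt$, where $t=\chi_\iota(s,0)+k$. The term $\mathcal G(s,0)$ is holomorphic in the disc and contributes nothing. The terms with $j=\iota$ have the residue $\pm l_\iota!\,c_kb_{\iota l_\iota}(s_\iota)$, of modulus at least $\alpha E^{-C}$. By \eqref{e:alpha}, the other residues are at most $\alpha E^Ce^{-R^{20}}$. Thus
\[
E^{-C}\le E^Ce^{-R^{20}}+O(\alpha^{1/2}),
\]
which is false. This completes the proofs of Proposition~\ref{p:main} and Theorem~\ref{t:bezout}.\qed

\section{The norming constant}\label{s:norming}

\begin{theorem}\label{t:norming}
Let $I\subset(0,\infty)$ be a compact interval with nonempty interior. There is $C$ such that every polynomial $p(x,y)$ of degree at most $d$, $d\ge1$, satisfies
\[
\|p\|\le e^{Cd^C}\sup_{x\in I}|p(x,f(x))|.
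\]
\end{theorem}

\begin{proof}
We may shrink $I$ to length less than $1$. If the theorem fails, there are normalized polynomials $p$ for which the supremum is negligible. Let $r$ be the sum of the first $d$ terms of $b$, so that $b-r$ is negligible on $I$. Let $q$ be the denominator of $r$, normalized. Then
\[
\tilde p(x,y)=q(x)^d\,p(x,y+r(x))
\]
has moderate degree. Its norm is non-negligible, since $r$ is bounded on $I$ and $q^dp$ is non-negligible somewhere on $I\times[0,1]$. But $\tilde p(s,F_{2^d}(s))$ is negligible for generic $s\in I$. This contradicts $(A_1)$ with $m=1$.
\end{proof}

\begin{corollary}\label{c:fs}
For $0<s\le1$, the function $f_s$ in \eqref{e:fs} maps $[0,1]$ into $[0,1]$, belongs to $\cC_{M_s}$, and is nowhere analytic. Both $\mathbf e_d(f_s)$ and $\mathbf z_d(f_s)$ are bounded by polynomials in $d$.
\end{corollary}

\begin{proof}
The integral lies in $[0,0.64]$ and the series in $[0,0.14]$. The series is
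\[
b(x)=\operatorname{Im}\sum_{k\ge2}\frac{2^{-2^k}}{x-t_k-ik^{-s}},
\]
so $f_s\in\cC_{M_s}$. In the variable $1+x/2\in[1,3/2]$, the function $f_s$ is $\gamma$ plus a Borel series. Theorem~\ref{t:norming} bounds $\mathbf e_d$. Lemma~\ref{l:interp} and $(B_1)$ bound $\mathbf z_d$, since a multiple zero splits into simple complex zeros when a small constant is added.

For even $l$, the $j$-th term of $b^{(l)}(t_k)/l!$ has modulus at most $T_j=2^{-2^j}j^{s(l+1)}$, with equality for $j=k$. Choose $l$ with $s(l+1)/k\sim\frac34\,2^k\log2$ as $k\to\infty$. Then $\log T_j$ is concave in $j$ and $T_{k\pm1}/T_k\to0$. So $|b^{(l)}(t_k)/l!|^{1/l}\sim k^s\to\infty$. Every subinterval contains infinitely many $t_k$, hence $b$ is nowhere analytic on $[0,1]$.
\end{proof}

\section{On the number of rational points on definable sets}\label{s:rational}

For $X\subset\R^\nu$, the transcendental part $X^{\mathrm{tr}}$ is obtained by removing all connected semialgebraic subsets of positive dimension. Definability allows real parameters.

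\begin{theorem}\label{t:wilkie}
Let $I\subset(0,\infty)$ be a compact interval of length less than $1$, and let $X$ be definable in $(\R,+,\cdot,f|_I)$. There is $C$ such that, for all $H\ge3$, the set $X^{\mathrm{tr}}$ contains at most $C(\log H)^C$ rational points of height at most $H$.
\end{theorem}

We use the theorem of Rolin, Speissegger and Wilkie \cite{RSW}. It concerns quasianalytic systems of algebras of restricted smooth functions which contain the polynomials and are closed under composition, differentiation, implicit functions and division by a coordinate. The expansion of the real field by such a system is model complete and o-minimal.

Enlarge $I$ slightly. Consider the functions of class $\cC_{M_1}$ near a compact box all of whose partial derivatives are existentially definable, near the box, from the $f^{(l)}|_I$. They form such a system, and it contains the original restriction of $f$. Hence $X$ is existentially definable from the $f^{(l)}|_I$.

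Let $\mathcal R$ be the ring of real polynomials in the $y_i$ and $f^{(l)}(y_i)$. Replace inequalities by equations in new variables, and cover $\R$ by finitely many images of $I$ under M\"obius maps with rational coefficients. These maps change heights by bounded factors. So it suffices to treat
\begin{equation}\label{e:X}
X=\pi\{y\in I^N:g(y)=0,\ g_0(y)\ne0\},\qquad g,g_0\in\mathcal R,
\end{equation}
where $\pi:\R^N\to\R^\nu$ is a coordinate projection.

By a \emph{chart} at $y\in I^N$ we mean a manifold germ defined by functions in $\mathcal R$ with independent differentials at $y$.

\begin{lemma}\label{l:mult}
Suppose that $\phi\in\mathcal R$ and the equations of a chart $M$ at $y$ have degree at most $d$ in $\jj^mf$. If $\phi|_M\ne0$, then its order $\mu$ at $y$ is at most $Cd^C$, where $C$ depends only on $f,I,N,m$.
\end{lemma}

\begin{proof}
By quasianalyticity $\mu<\infty$. Cut $M$ down to a curve by generic hyperplanes. Use $\max(d,\log\mu)$ as the distinguished family, and interpolate $f$ to order $\mu+m$ at the $y_i$ by Lemma~\ref{l:interp}. For the interpolant and small $\epsilon\ne0$, the equation $\phi=\epsilon$ has $\mu$ nondegenerate complex solutions on the curve. By $(B_N)$, $\mu\le C\max(d,\log\mu)^C$.
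\end{proof}

The next argument follows the stratification method of \cite{GV}.

\begin{lemma}\label{l:charts}
There is a finite subset of $\mathcal R$ with the following property. Every point of the set \eqref{e:X} is $\pi(y)$ for some $y\in I^N$ with a chart $M$, defined by functions from this subset, such that $\pi|_M$ is an immersion and $\pi(M)\subset X$.
\end{lemma}

\begin{proof}
On the compact fibre of $\{g=0\}$ over the given point, let $y$ maximize $(g_0^2,y_1,\dots,y_N)$ lexicographically. Start with the open face $M$ of $I^N$ that contains $y$.

Suppose that $\phi\in\mathcal R$ vanishes at $y$ but not on $M$. The tangent bundle of $M$ is spanned by vector fields whose coefficients are Jacobian minors of its equations. Some iterated derivative of $\phi$ along these fields vanishes at $y$ with nonzero differential on $M$, and the number of differentiations is bounded by Lemma~\ref{l:mult}. Adding this function to the equations lowers $\dim M$.

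Apply this step to $g$ and to the minors that determine the rank of $\pi|_M$. When it no longer applies, $g|_M=0$ and $\pi|_M$ has constant rank. If the fibres have positive dimension, take the first of $g_0^2,y_1,\dots,y_N$ that is not constant on all fibres near $y$. It has a local maximum at $y$ on the fibre through $y$. So the minors expressing its differential along the fibres vanish at $y$, but not all of them vanish on $M$, and the step applies again. The process ends after at most $N$ steps, each involving finitely many choices independent of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wilkie}]
We use the determinant method of \cite{BP}, in the complex form of \cite{BN}. Let $H\to\infty$ along any family and put $d=\lceil\log H\rceil$. Let $S$ be the set of rational points to be counted; its cardinality is tempered. We show that it is moderate.

Let $W\subset\C^\nu$ be irreducible, of dimension $k\ge1$ and moderate degree. It suffices to cover $S\cap W$ by moderately many hypersurfaces of moderate degree that do not contain $W$. The theorem then follows by descending from $W=\C^\nu$.

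We may assume that $W$ is real, since otherwise $S\cap W\subset W\cap\overline W$. Choose $k$ coordinates which are algebraically independent on $W$. Outside one hypersurface of moderate degree, $W$ is locally a graph over these coordinates, defined by real equations of moderate degree with independent differentials.

Take a point of $S\cap W$ outside this hypersurface, with $y$ and $M$ as in Lemma~\ref{l:charts}. As the point lies in $X^{\mathrm{tr}}$, the germ of $W(\R)$ is not contained in $\pi(M)$. By quasianalyticity, the same is true of the lift $\ell\subset W$ of a generic real line in the chosen coordinates. Since $\pi|_M$ is an immersion, $N-1$ of the equations of $M\cap\pi^{-1}\ell$ define a smooth curve at $y$, and another of them does not vanish on this curve. Its order is moderate, by Lemma~\ref{l:mult}.

By Lemma~\ref{l:interp}, replace $f$ by one function $\vp+r$ which interpolates it beyond these orders at all the points $y$. For the new equations, each $y$ is isolated in the complex set $M\cap\pi^{-1}\ell$. As $\ell$ is cut out of $W$ by $k-1$ equations, the complex set $M\cap\pi^{-1}W$ has dimension less than $k$ at $y$. Clear denominators and collect components by dimension. The points $y$ then lie in a standard number of closed analytic subsets $A$ of the interior of $U^N$, each of pure dimension $\tau<k$. Their volumes are moderate, by Wirtinger's formula and $(B_N)$ applied to the fibres of coordinate projections.

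By Lemma~\ref{l:W}, it remains to treat the points $y$ in one set $A\cap(\frac12B\times B')$, with coordinates $(u,v)$. Consider the $\delta^k$ monomials of degree less than $\delta$ in each of the $k$ chosen coordinates, where $\delta\ge D$. On $A$, each $v_j$ satisfies a monic equation of degree at most $D$, with coefficients holomorphic on $B$ and with bounded roots. Reducing modulo these equations, we write each monomial on $A$ as
\[
\sum_{\beta_j<D}h_\beta(u)v^\beta,\qquad|h_\beta|\le C^\delta\text{ on }B.
\]
Truncate the Taylor series of the $h_\beta$ at order $T=C_1\delta d$, with $C_1$ large and standard. On $\frac12B$ the monomials are then within $C^\delta2^{-T}$ of a space of dimension at most $D^NT^{k-1}$. For a large moderate $\delta$ this dimension is at most $\delta^k/2$. So the determinant of the monomials at any $\delta^k$ of our points has modulus at most
\[
(C^\delta2^{-T/2})^{\delta^k}<H^{-k\delta\cdot\delta^k}.
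\]
It is a rational number with denominator at most $H^{k\delta\cdot\delta^k}$, hence zero. Thus a nonzero polynomial of moderate degree in the $k$ chosen coordinates vanishes at all these points. It does not vanish on $W$.
\end{proof}

\begin{remark}
For $f=\gamma$, Theorems~\ref{t:bezout} and~\ref{t:wilkie} hold on every compact interval in $(0,\infty)$. Any $n$ points can be moved by integers into one of the intervals $[1+\frac j{n+1},\,2+\frac{j-1}{n+1}]$, $1\le j\le n+1$, which have length less than $1$. The recurrence $\gamma(x+1)=x\gamma(x)-e^{-1}$ therefore turns a system, or an existential formula, into finitely many on these intervals. Degrees increase by a bounded factor.
\end{remark}

\end{document}
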